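\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Stein's method and sparse random graphs]{Stein's method and the rank of sparse random graphs over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karp--Sipser leaf removal gives a lower bound $i(G)$ on the nullity of the adjacency matrix $A(G)$ of a graph. For $G=G(n,c/n)$ with $c>e$, and for every prime $p$, we use a Stein characterization to prove that
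\[
n-\rank_{\F_p}A(G)-i(G)\ \Rightarrow\ Y_1+2Y_2+Q .
\]
The three variables are independent, $Y_1$ and $Y_2$ are Poisson with explicit means, and $Q$ has the limiting corank law of a uniform symmetric matrix (for $p=2$, an alternating matrix whose size has random parity). This confirms, in a stronger form, a conjecture of Glasgow, Kwan, Sah and Sawhney. We also find the limit law of the $p$-primary torsion in the cokernel of $A(G)$ for odd $p$, and we treat random bipartite graphs.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the exact rank, over a finite field, of the adjacency matrix $A(G)$ of a random graph of bounded average degree. Since the rank depends only on the characteristic, we work over $\F_p$.

Deleting a vertex of degree one together with its neighbor does not change the nullity of $A(G)$. Repeating this \emph{leaf removal} for as long as possible leaves $i(G)$ isolated vertices and a graph $K(G)$ of minimum degree at least two, called the \emph{core}. Neither $i(G)$ nor $K(G)$ depends on the order of the removals. Thus, for a graph on $n$ vertices,
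\begin{equation}\label{defect}
n-\rank_{\F_p}A(G)=i(G)+X,
\end{equation}
where the \emph{defect} $X$ is the nullity of the core. In the Erd\H{o}s--R\'enyi graph $G(n,c/n)$ with $c<e$, the core is with high probability a union of disjoint cycles, whose number is bounded in probability. For $c>e$ it contains a positive fraction of the vertices \cite{KS,AFP,GKSS}.

Two ingredients enter the limit law of $X$. For the first, put $a_p=1$ for odd $p$ and $a_2=2$, and let $\cQ_p$ be the distribution on $\{0,1,2,\dots\}$ with mass function
\begin{equation}\label{pik}
\pi_k=\frac{1}{\prod_{i\ge1}(1+a_pp^{-i})}\cdot\frac{a_p^k}{\prod_{i=1}^k(p^i-1)} .
\end{equation}
For odd $p$ this is the limiting corank law of uniform symmetric matrices over $\F_p$. For $p=2$ it is the equal mixture of the limiting corank laws of alternating matrices of even and of odd size; see \cite[Sections 4 and 5]{FG}.

For the second, given $c>e$ let $\mu<\nu$ solve $\mu=ce^{-\nu}$ and $\nu=ce^{-\mu}$. Then $\mu\nu<1$. Let $\Lambda_p=\{2,4,6,\dots\}$ for odd $p$ and $\Lambda_2=\{2,3,4,\dots\}$, and set
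\begin{equation}\label{means}
\gamma_p=\sum_{k\in\Lambda_p}\frac{(\mu\nu)^k}{2k},\qquad
\gamma_p^\dagger=\sum_{k\in\Lambda_p}\frac{\mu^{2k}}{4k},\qquad
\gamma_p^\circ=\one(p=2)\sum_{k\ge1}\frac{\mu^{2k+1}}{4k+2}.
\end{equation}

\begin{theorem}\label{main}
Fix $c>e$ and a prime $p$. As $n\to\infty$, the defect of $G(n,c/n)$ over $\F_p$ converges in distribution to
\[
Y_1+2Y_2+Q,
\]
where $Y_1,Y_2,Q$ are independent, $Y_1$ and $Y_2$ are Poisson with means $\gamma_p-2\gamma_p^\dagger+\gamma_p^\circ$ and $\gamma_p^\dagger$, and $Q$ has distribution $\cQ_p$.
\end{theorem}

Glasgow, Kwan, Sah and Sawhney \cite{GKSS} showed that over the reals the defect is accounted for by certain short cycles. They conjectured that over a finite field, where no such combinatorial description is expected, the defect is still bounded in probability, both for $G(n,c/n)$ and for its bipartite analogue. Theorem~\ref{main} and its bipartite counterpart, Theorem~\ref{bip}, prove this and identify the limits. As in \cite{GKSS}, the critical value $c=e$ is excluded. In Theorem~\ref{sylow} we go on to determine the limit law of the $p$-primary torsion of the cokernel of $A(G)$ for odd $p$.

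Our starting point is the work of Fulman and Goldstein \cite{FG}. They characterize limiting rank laws by Stein equations, and compare these with the equations satisfied at finite size. In their ensembles the latter equations come from explicit point probabilities. No such formulas are available here, and we obtain the equation from a perturbation of the graph: an isolated vertex is joined to many random vertices of the core. This barely changes the law of $G$, while its effect on the nullity is close to a birth and death step with stationary law $\cQ_p$. Tightness comes from a second one-step comparison, in which a random vertex of the core is deleted. Unlike \cite{FG}, we do not obtain rates of convergence.

Four strands of earlier work are relevant. First, Bordenave, Lelarge and Salez \cite{BLS} proved that the real defect is $o(n)$. The sharp result of \cite{GKSS} builds on the use of high degree vertices in \cite{FKSS}. We borrow that idea, and our treatment of null vectors with small support follows the picture established in \cite{GKSS}.

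Second, over arbitrary fields the first order of the rank was found by Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR} for nonsymmetric sparse matrices, and by van der Hofstad, M\"uller and Zhu \cite{HMZ} for $G(n,c/n)$. The bound $X=o(n)$ that follows from \cite{HMZ} is the best earlier estimate we know in the setting of Theorem~\ref{main}. The pinning device of Section~\ref{tight} comes from these two papers.

Third, Coja-Oghlan, Cooley, Kang, Lee and Ravelomanana \cite{CCKLR} found, for the bipartite model over $\F_2$, the limiting proportion of coordinates on which all null vectors vanish. That result is the closest predecessor of Theorem~\ref{bip}.

Fourth, the law in Theorem~\ref{sylow} was found for Haar matrices in \cite{CKLPW}. It was shown to be universal for dense matrices by Wood \cite{Wo}, down to the threshold density of order $(\log n)/n$ in \cite{JLY}, and for sandpile groups of random regular graphs by M\'esz\'aros \cite{Me}. Adding one row and column at a time to a dense symmetric matrix is the method of \cite{FJSS,Sh}, and the decoupling step we use goes back to \cite{CTV}.

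Section~\ref{prelim} contains the characterization of $\cQ_p$ and the facts we need about cores. Section~\ref{tight} proves tightness of the defect. Section~\ref{adj} proves Theorem~\ref{main}, Section~\ref{padic} treats cokernels, and Section~\ref{biadj} treats bipartite graphs. A subgraph count used throughout is proved in the Appendix.

In Section~\ref{prelim} after Lemma~\ref{core}, in Section~\ref{tight} and in the Appendix, $n$ denotes the number of vertices of the core. Graphs and bipartite graphs are handled together there. For a graph without a given bipartition, a \emph{side} means the whole vertex set.

\section{Preliminaries}\label{prelim}

The numbers \eqref{pik} sum to one by Euler's identity, and $a_p\pi_{k-1}=(p^k-1)\pi_k$. As in \cite[Lemma 2.1]{FG}, the law $\cQ_p$ is therefore characterized by
\[
E[a_pf(Q+1)]=E[(p^Q-1)f(Q)].
\]
We use the following asymptotic form of this fact.

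\begin{lemma}\label{stein}
Let $(Y^{(n)},Q^{(n)})$ be a tight sequence of pairs of nonnegative integer random variables, with $Y^{(n)}\Rightarrow Y$. Suppose that
\begin{equation}\label{steineq}
E\Bigl[\one(Y^{(n)}=y)\bigl(a_pf(Q^{(n)}+1)-(p^{Q^{(n)}}-1)f(Q^{(n)})\bigr)\Bigr]\to0
\end{equation}
for every $y$ and every $f(x)=\one(x=k)$ with $k\ge1$. Then $(Y^{(n)},Q^{(n)})\Rightarrow(Y,Q)$, where $Q$ has law $\cQ_p$ and is independent of $Y$.
\end{lemma}

\begin{proof}
The mass function $r$ of any subsequential limit satisfies $a_pr(y,k-1)=(p^k-1)r(y,k)$. Hence $r(y,k)=\pi_kr(y,0)/\pi_0$, and summing over $k$ gives $r(y,0)/\pi_0=P(Y=y)$.
\end{proof}

Let $G(n,n,c/n)$ be the random bipartite graph with $n$ vertices on each side. The following description of the core is known; see \cite{KS,AFP}, and \cite{CCKLR,GKSS} for the bipartite case.

\begin{lemma}\label{core}
Let $c>e$ and let $G$ be $G(n,c/n)$ or $G(n,n,c/n)$. Given its vertex set and its number of edges, $K(G)$ is uniform among simple graphs, respectively simple bipartite graphs, of minimum degree at least two. The number of its vertices on each side, divided by $n$, converges in probability to a constant $\beta=\beta(c)>0$. Its average degree converges in probability to the mean of a Poisson$(\nu-\mu)$ variable conditioned to be at least two.
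\end{lemma}

\subsection{Random cores}

It is convenient to allow loops and multiple edges. Let $K$ be obtained by assigning the ends of $m$ labeled edges to $n$ vertices, uniformly at random subject to each vertex receiving at least two ends. In the bipartite case the sides have sizes $n_1+n_2=n$, first ends go to the first side, and second ends go to the second. Put $D=|n_1-n_2|$ in the bipartite case and $D=0$ otherwise. Let $M$ be the adjacency matrix of $K$, with loops counted twice, and let $X$ be its nullity over $\F_p$.

We call a sequence of these models \emph{admissible} if $n\to\infty$, $D/n\to0$, and $m/n$ stays in a compact subinterval of $(1,\infty)$. Unless stated otherwise, constants depend only on that interval and on $p$. An estimate valid along all admissible sequences holds uniformly over the corresponding range of parameters.

Given its degrees, $K$ is a configuration model. The degrees on a side are distributed as independent Poisson variables conditioned to be at least two, further conditioned to have the right sum. With the Poisson parameter chosen to match the mean, the last event has probability at least a constant times $n^{-1/2}$, by the local limit theorem. Let $Z$ be Poisson$(\lambda)$ conditioned to be at least two, with $EZ=2m/n$. A sixth moment bound then gives, for each side $V$, each fixed $\alpha>0$ and each fixed $f$ with $|f(j)|\le4^j$,
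\begin{equation}\label{degrees}
P\Bigl(\Bigl|\frac1{|V|}\sum_{v\in V}f(\deg v)-Ef(Z)\Bigr|>\alpha\Bigr)=O(n^{-2}).
\end{equation}
We have
\begin{equation}\label{munu}
\frac{2P(Z=2)}{EZ}=\frac{\lambda}{e^\lambda-1},\qquad
\frac{EZ(Z-1)}{EZ}=\frac{\lambda}{1-e^{-\lambda}},
\end{equation}
and the product of these two numbers is $(\lambda/2)^2/\sinh^2(\lambda/2)<1$. When $\lambda=\nu-\mu$ they equal $\mu$ and $\nu$, since then $e^\lambda=\nu/\mu$.

Write $L$ for the number of edge ends on a side. Call the degrees \emph{regular} if the following hold on each side: the proportions of degrees two and three are bounded away from zero, $\sum4^{\deg v}\le Cn$, and
\begin{equation}\label{regular}
2\,\#\{v:\deg v=2\}\le\mu'L,\qquad \sum_v\deg v\,(\deg v-1)\le\nu'L .
\end{equation}
Here $\mu'\le\nu'$ are slightly larger than the numbers in \eqref{munu}, and are chosen so that $\mu'\nu'\le\theta$ for a constant $\theta<1$. By \eqref{degrees}, the degrees are regular with probability $1-O(n^{-2})$. For regular degrees the maximum degree is $O(\log n)$, and any $\alpha n$ vertices meet $O(\sqrt\alpha\,n)$ edges.

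The probability that $K$ is simple is bounded away from zero \cite{Ja}, and given this event $K$ is uniform among simple graphs. So upper bounds proved for admissible sequences transfer to the cores in Lemma~\ref{core}.

\subsection{Sparse null vectors}

A connected subgraph $H$ of $K$ with at least one edge is \emph{$k$-thin} if we can mark at most $k$ of its vertices, including all those of $H$-degree one, so that the following holds. On every path in $H$ consisting of unmarked vertices of $H$-degree two, either all vertices in odd positions or all vertices in even positions have degree two in $K$. The \emph{cycle rank} of $H$ is its number of edges, minus its number of vertices, plus one.

\begin{lemma}\label{thin}
There are constants $\epsilon_0>0$ and $\rho<1$ such that the following holds given any regular degrees. For $k\ge0$, $r\in\{0,1,2\}$ and $h\le\epsilon_0n$, the expected number of $k$-thin subgraphs with $h$ edges and cycle rank at least $r$ is at most $C_kn^{1-r}\rho^h$. The expected number of pairs of vertex disjoint $0$-thin cycles with $h$ edges in total is at most $C\rho^h$.
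\end{lemma}

The proof is in the Appendix. For a set $S$ of vertices, let $H(S)$ be the subgraph formed by the edges that meet $S$. Call a vertex \emph{lonely} for $S$ if exactly one of its edge ends leads to $S$. If $S$ is the support of a vector $x$, then $(Mx)_u\ne0$ at each lonely vertex $u$.

\begin{lemma}\label{lonely}
A component of $H(S)$ with at most $k$ lonely vertices is $k$-thin, and all its vertices of degree one are lonely.
\end{lemma}

\begin{proof}
Vertices of $S$ have the same degree in $H(S)$ as in $K$. So a vertex of degree one in $H(S)$ lies outside $S$ and is lonely. Mark the lonely vertices. On a path $z_1,z_2,\dots$ of unmarked vertices of degree two in $H(S)$, we have $z_{i-1}\in S$ exactly when $z_{i+1}\in S$. Since each edge meets $S$, one of the two parity classes lies in $S$.
\end{proof}

Fix $0<\epsilon<1$ so small that, for regular degrees, any $2\epsilon n$ vertices meet at most $\epsilon_0n$ edges. A vector is \emph{sparse} if it has at most $\epsilon n$ nonzero coordinates. Let $\cL$ be the span of the sparse null vectors of $M$ over $\F_p$, and put
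\[
Y=\dim\cL,\qquad Q=X-Y.
\]
In the bipartite case $\cL$ is the direct sum of its parts on the two sides. We denote their dimensions by $Y_{[1]}$ and $Y_{[2]}$.

There are two simple kinds of null vectors, which we call \emph{cycle vectors}. Suppose that $k$ is even or $p=2$, and that every second vertex of a cycle of length $2k$ has degree two in $K$. Giving these $k$ vertices the values $1,-1,1,\dots$ produces a null vector. For odd $p$ it is a null vector over $\Z$. When $p=2$, the indicator of a component of $K$ that is an odd cycle is also a null vector.

\begin{lemma}\label{local}
Along an admissible sequence the following hold.
\begin{enumerate}
\item[(i)] With probability $1-O(1/n)$, the space $\cL$ has a basis of cycle vectors with disjoint supports. On this event the total size of these supports has bounded expectation.
\item[(ii)] $P(Y\ge x)\le C/x^2+C/n$ for all $x>0$.
\item[(iii)] Suppose that $\lambda\to\nu-\mu$, and condition on $K$ being simple. In the nonbipartite case $Y\Rightarrow Y_1+2Y_2$, with $Y_1,Y_2$ as in Theorem~\ref{main}. In the bipartite case each $Y_{[s]}$ converges to a Poisson variable with mean $\gamma_p$.
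\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{thin}, with probability $1-O(1/n)$ the degrees are regular and no $0$-thin subgraph with at most $\epsilon_0n$ edges has cycle rank two or more. We work on this event.

Let $x$ be a sparse null vector with support $S$. Its restriction to a component of $H(S)$ is again a null vector, so assume that $H(S)$ is connected. By Lemma~\ref{lonely}, $H(S)$ is a $0$-thin cycle. Along this cycle $x_{i-1}+x_{i+1}=0$, so $x$ is a combination of at most two cycle vectors. If two different cycles $H(S)$ and $H(S')$ of this kind intersected, then $S\cup S'$ would have no lonely vertex and $H(S\cup S')$ would have cycle rank at least two. So these cycles are disjoint. Lemma~\ref{thin} bounds the mean of their total length and the second moment of their number. This proves (i) and (ii).

For (iii), Lemma~\ref{thin} lets us disregard cycles longer than a large constant. By \eqref{munu}, the expected number of pairs consisting of a $2k$-cycle and a parity class of degree two vertices on it tends to $(\mu\nu)^k/(2k)$. The same holds in the bipartite case with the class on a prescribed side. In the nonbipartite case, the expected number of components that are $\ell$-cycles tends to $\mu^\ell/(2\ell)$.

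By the standard factorial moment computation for short cycles in the configuration model \cite{Bo}, the numbers of cycles with given lengths and given patterns of degree two vertices are asymptotically independent and Poisson. Conditioning on simplicity removes the lengths one and two and leaves the other limits unchanged. An isolated even cycle is counted twice among the pairs above. So the cycles carrying two cycle vectors have limiting mean number $\gamma_p^\dagger$, and those carrying exactly one have limiting mean number $\gamma_p-2\gamma_p^\dagger+\gamma_p^\circ$.
\end{proof}

The last lemma of this section says that the remaining null vectors are far from constant.

\begin{lemma}\label{spread}
There is a constant $\alpha>0$ such that the following holds for regular degrees and large $n$. Let $y$ be a vector over $\F_p$ that is supported on a side $V$ and is not sparse, and suppose that $My$ has at most $\sqrt n$ nonzero coordinates. Then $y$ takes no value on more than $(1-\alpha)|V|$ vertices of $V$.
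\end{lemma}

\begin{proof}
The value zero is excluded by taking $\alpha<\epsilon$. Suppose that $y$ equals $b\ne0$ on all but $\alpha|V|$ vertices of $V$, and choose $j\in\{2,3\}$ not divisible by $p$. The exceptional vertices have $O(\sqrt\alpha\,n)$ neighbors. For small $\alpha$, a positive fraction of all vertices $u$ therefore have degree $j$ and have only neighbors with value $b$. At these vertices $(My)_u=jb\ne0$, a contradiction.
\end{proof}

We call a vector \emph{spread} if it satisfies the conclusion of Lemma~\ref{spread}.

\section{Random graphs of minimum degree two}\label{tight}

The result of this section is the following.

\begin{theorem}\label{tightness}
Along every admissible sequence, $X-D$ is tight.
\end{theorem}

We compare $K$ with a smaller core $K'$. Let $V^*$ be a side of $K$, called the \emph{active} side. In the bipartite case the active side of $K'$ will be the other one.

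Fix an integer $T\ge1$; the constants in this section may depend on $T$ unless they are called absolute. Choose $2T$ independent uniform vertices $r_1,\dots,r_T,r'_1,\dots,r'_T$, called \emph{pins}, and independent uniform $s,s'\in\{0,\dots,T-1\}$. Let $\tilde M$ be $M$ with rows $r_1,\dots,r_s$ and columns $r'_1,\dots,r'_{s'}$ deleted, and put $\tilde X=n-\rank\tilde M$. Then
\[
X\le\tilde X\le X+2T .
\]
Let $F$ be the set of vertices that lie in the support of some right null vector of $\tilde M$ and also in the support of some left null vector. Put $\varphi=|F\cap V^*|/|V^*|$.

Independently choose $v$ uniformly from $V^*$. A nonbacktracking walk $v=z_0,z_1,\dots,z_j$ is \emph{alternating} if $z_i$ has degree two for every odd $i<j$. If the alternating walks, including the trivial one, all end at different vertices, then they form a tree rooted at $v$. The leaves of this tree are its vertices at odd depth that have degree at least three in $K$. We call them the \emph{terminals}. There are at least two terminals, because $\deg v\ge2$. Let $O$ be the set of the other vertices of the tree, and let $K'=K-O$.

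Leaf removal turns $K-v$ into $K'$: it successively deletes each vertex of $O$ at odd depth together with its only child. Each terminal loses exactly one edge, so $K'$ has minimum degree at least two.

Let $\cC$ be the event that the alternating walks form such a tree, that this tree has at most $\sqrt n$ edges, and that no pin lies in $O$. The \emph{record} consists of $v$, $O$ and the assignment of edge ends to the vertices of $O$. Primed symbols such as $X'$ and $\varphi'$ refer to $K'$, with the same pins and the same $s,s'$.

\begin{lemma}\label{deletion}
We have $P(\cC^c)\le C/n$, and the number of edges of the tree has bounded mean given $\cC$. Given $\cC$ and the record, $K'$ is a random core with the appropriate parameters, the terminals are a uniform sequence of distinct vertices on its active side, and the pins are uniform vertices of $K'$. These three objects are conditionally independent.
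\end{lemma}

\begin{proof}
Alternating paths are $2$-thin. By Lemma~\ref{thin}, outside an event of probability $O(n^{-2})$ the degrees are regular and there is no alternating path with $\lfloor\epsilon_0n/3\rfloor$ edges.

Explore the alternating walks in order of length. At the first repeated vertex, if there is one, the two walks ending there form a subgraph that contains $v$ and a cycle. Marking $v$ and the repeated vertex shows that it is $2$-thin. The expected number of vertices in such subgraphs is at most $\sum_hCh\rho^h=O(1)$. Hence a repetition has probability $O(1/n)$.

If there is no repetition, the square of the number of edges of the tree counts ordered pairs of nontrivial alternating paths from $v$. The union of such a pair is a $3$-thin tree, and a tree with $h$ edges arises from at most $(h+1)^3$ choices of $v$ and the two endpoints. So the number of edges has second moment at most $\sum_hC(h+1)^3\rho^h=O(1)$ on this event. The first two claims follow.

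Now fix a record. Take any graph of minimum degree at least two on the remaining vertices and edges, and attach the edges leaving $O$ to any distinct vertices of its active side. This yields exactly one $K$ with the given record, and every such $K$ arises in this way. Since the pins are independent of $(K,v)$, the remaining claims follow.
\end{proof}

For $0\le\eta\le1$ define
\[
U=\tilde X-(1-\eta)\varphi,\qquad \psi(x)=\eta-x(1-x)-2\eta x .
\]
The next lemma is the comparison on which the section rests.

\begin{lemma}\label{drift}
On $\cC$ we have $|X-X'|\le1$ and
\[
U-U'\le(1-\eta)\bigl(\one(v\in F)-\varphi\bigr)+R
\]
for a random variable $R$ with $|R|\le1$. If $E'$ denotes expectation given $\cC$, the record and $K'$, then
\[
E'R\le E'\psi(\varphi')+24/\sqrt T .
\]
\end{lemma}

\begin{proof}
Let $u\in O$ be a neighbor of $v$, and let $w$ be its child. Subtract row $w$ from row $v$ and column $w$ from column $v$. This clears the entries joining $u$ and $v$, and joins $v$ to the children of $w$ by entries $-1$. Now $u$ is a leaf, and removing $u$ and $w$ preserves the nullity. Continuing down the tree, with the appropriate signs, reduces $M$ to
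\[
\begin{pmatrix}M'&\ba\\ \ba^{\mathsf T}&0\end{pmatrix},\qquad \ba=\sum_j\pm e_{t_j},
\]
where $t_1,t_2,\dots$ are the terminals. No pin lies in $O$, so the same operations apply to $\tilde M$. Adding a row and a column raises the rank by $0$, $1$ or $2$. Thus $|X-X'|\le1$ and $|\tilde X-\tilde X'|\le1$.

Let $\cB$ be the event that $\ba$ is orthogonal to neither the right nor the left null space of $\tilde M'$. Then $\tilde X=\tilde X'-1$ exactly on $\cB$. If $\tilde X=\tilde X'+1$, then deleting row $v$ and column $v$ does not lower the rank of $\tilde M$, and so $v\in F$. Therefore
\[
\tilde X-\tilde X'\le(1-\eta)\one(v\in F)+\eta(1-\one_\cB)-\one_\cB .
\]
This is the asserted inequality, with $R=\eta-(1+\eta)\one_\cB+(1-\eta)\varphi'$.

It remains to estimate the probability of $\cB$. For a vertex $u$ of $K'$, let $\xi_u$ be the functional $x\mapsto x_u$ on the right null space of $\tilde M'$, with $\xi_u=0$ for deleted columns. Let $\omega$ be the largest proportion of vertices that share one nonzero functional. When $s'$ is increased by one, the new pin falls in this largest class with probability $\omega$, and then all functionals in the class become zero. A zero functional stays zero. So, for fixed $s$, the sum over $s'$ of the conditional means of $\omega^2$ is at most one, and $E'\omega\le T^{-1/2}$. The same bound holds for the corresponding proportion $\bar\omega$ for the left null space.

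Condition also on the pins and on $s,s'$. With probability at least $1-(1-\varphi')^2$, one of $t_1,t_2$ lies in $F'$. Suppose that $t_i\in F'$ and that $\ba$ is orthogonal to the right null space. Then $\xi_{t_i}$ equals a nonzero functional determined by the other terminals. For large $n$ this has probability at most $3\omega$. Applying this bound for $i=1,2$ and for both null spaces gives
\[
E'\one_\cB\ge E'[2\varphi'-\varphi'^2]-6E'[\omega+\bar\omega]\ge E'[2\varphi'-\varphi'^2]-12/\sqrt T .
\]
Finally, $\eta-(1+\eta)(2x-x^2)+(1-\eta)x\le\psi(x)$ for $0\le x\le1$.
\end{proof}

Note that $\one(v\in F)-\varphi$ has mean zero given $K$, the pins, and $s,s'$. We first apply Lemma~\ref{drift} to get a crude bound. It is close to the results of \cite{CEGHR,HMZ}, but we need it for all admissible sequences.

\begin{lemma}\label{crude}
Along every admissible sequence, $EX=o(n)$.
\end{lemma}

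\begin{proof}
Moving one end of one edge changes $X$ by at most two. Given the degrees, deviations of $X$ of order $n$ therefore have exponentially small probability, by Azuma's inequality for random pairings \cite[Theorem 2.19]{Wor}. For the same reason, the conditional means of $X$ for two degree sequences differ by at most the $\ell^1$ distance between them, after sorting the degrees on each side. Together with \eqref{degrees}, this gives
\[
P(|X-EX|>\alpha n)=O(n^{-2})\qquad\text{for each fixed }\alpha>0 .
\]
Take $\eta=0$. Since $P(\cC^c)\le C/n$, we obtain $EU=E[U\mid\cC]+o(1)$. Now $\psi\le0$, so Lemma~\ref{drift} gives
\begin{equation}\label{crudestep}
EU\le E[U'\mid\cC]+24/\sqrt T+o(1).
\end{equation}

By Lemma~\ref{deletion}, $E[U'\mid\cC]$ is an average of the values of $EU$ for smaller parameters. Fix a small $\alpha>0$, and iterate \eqref{crudestep} until either fewer than $\alpha n$ vertices remain or the ratio of edges to vertices falls below $1+\alpha$. This takes at most $n$ steps, and the parameters encountered stay in an admissible range.

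In the first case the final nullity is at most $\alpha n$. In the second, the vertices of degree at least three, together with their neighbors, number at most $8\alpha n$. A null vector that vanishes on them vanishes on every component that is not a cycle. Each cycle component has nullity at most two, and by Lemma~\ref{thin} the expected number of such components is bounded. Hence $\limsup EX/n\le24/\sqrt T+8\alpha$. As $T$ and $\alpha$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tightness}]
Take $\eta=\epsilon/8$. Considering $x\le3/4$ and $x\ge3/4$ separately shows that
\begin{equation}\label{psi}
\psi(x)\le-\eta/2\qquad\text{for }\epsilon\le x\le1 .
\end{equation}
Put $\sigma=\eta/8$, and choose $T$ with $24/\sqrt T\le\sigma$.

Call $K'$ \emph{rich} if $X'-D'>2Y'+4T$. The null vectors of $M'$ supported on the active side form a space of dimension at least $(X'-D')/2$. If $K'$ is rich, one of them vanishes at all pins and lies outside $\cL'$. This vector is not sparse, and it is both a right and a left null vector of $\tilde M'$. So $\varphi'\ge\epsilon$ for every choice of pins.

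Let $g(x)=1/(1+e^{-\kappa x})$, where $0<\kappa\le1/T$. Then $0<g'(x)\le\min(1,e^{\kappa x})$, and $\log g'$ is $\kappa$-Lipschitz. For any real $\ell$, the mean value theorem and Lemma~\ref{drift} give, on $\cC$,
\begin{align}\label{mvt}
g(U-\ell)-g(U'-\ell-\sigma)
&\le(1-\eta)\,g'(X-\ell)\bigl(\one(v\in F)-\varphi\bigr)\\
&\qquad+g'(X'-\ell)\,(R+\sigma+C_0\kappa T).\notag
\end{align}
Here $C_0$ is an absolute constant, because the intermediate point is within $2T+3$ of both $X-\ell$ and $X'-\ell$. Choose $\kappa$ so that $C_0\kappa T\le\sigma$.

The first term on the right of \eqref{mvt} has mean zero on the whole probability space. Its expectation over $\cC$ is thus at most $C/n$. By Lemma~\ref{drift} and \eqref{psi}, the $E'$-expectation of the second term is negative if $K'$ is rich, and it is at most $2g'(X'-\ell)$ otherwise.

Let $D_0$ be the value of $D$ in the model we start from. The active side alternates, so $D$ stays within one of $D_0$ when the deletion step is repeated. Take $\ell=D_0+x$ with $x\ge1$. If $K'$ is not rich, then $X'-\ell\le2Y'+4T+1-x$. By Lemma~\ref{local}(ii), the contribution of this case is at most
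\[
2P(Y'\ge x/4\mid\cC)+2e^{\kappa(4T+1-x/2)}\le C/x^2+C/n .
\]
Write $\Phi(\tau,x)=Eg(U-D_0-x)$ for the model with parameters $\tau$, which include the choice of active side. Let $\tau'$ denote the parameters of $K'$. Since $0\le g\le1$, we have shown that
\begin{equation}\label{iterate}
\Phi(\tau,x)\le E[\Phi(\tau',x+\sigma)\mid\cC]+C/x^2+C/n .
\end{equation}

Choose $\delta_0>0$ so small that removing $2\delta_0n$ edges, and at most as many vertices, keeps $m/n$ in a fixed compact subinterval of $(1,\infty)$. For $\delta>0$, iterate \eqref{iterate} for $\lfloor\delta n\rfloor$ steps, stopping early if more than $\delta_0n$ edges have been removed. By Lemma~\ref{deletion} and Markov's inequality, early stopping has probability at most $C\delta$. Otherwise the final value of $\Phi$ is $o(1)$ by Lemma~\ref{crude}, since its second argument is then of order $n$. Summing the error terms gives
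\[
\limsup\Phi(\tau,x)\le C\delta+\sum_{j\ge0}\frac{C}{(x+j\sigma)^2},
\]
with $C$ independent of $\delta$ and $x$. Let $\delta\to0$. Since $U\ge X-1$ and $g(0)=1/2$, we conclude that $\limsup P(X-D\ge x+1)\le C/x$.
\end{proof}

\section{Adjacency matrices over finite fields}\label{adj}

We return to $G=G(n,c/n)$ with $c>e$. The symbols $M,X,Y,Q$ and $\cL$ now refer to its core. By Theorem~\ref{tightness}, the pair $(Y,Q)$ is tight. It remains to verify \eqref{steineq}.

Fix $d\ge2$. Form $G^+$ by choosing a uniform isolated vertex $z$ of $G$ and joining it to a uniform set of $d$ vertices of $K(G)$. If this is impossible, which has probability $o(1)$, let $G^+=G$. The leaf removals for $G$ remain valid for $G^+$, so $K(G^+)$ is $K(G)$ with $z$ added. For $G(n,n,c/n)$ we define $G^+$ in the same way, with $z$ on the second side and its neighbors on the first.

\begin{lemma}\label{invariance}
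In both models, for fixed $d$, the total variation distance between the laws of $G^+$ and $G$ tends to zero.
\end{lemma}

\begin{proof}
We give the proof for $G(n,c/n)$. In the bipartite case each count is taken on the appropriate side. Let $W(G)$ be the set of vertices $z$ of degree $d$ all of whose neighbors lie in $K(G-z)$. If a graph $H$ has $n_0$ isolated vertices and $k>d$ core vertices, then
\begin{equation}\label{density}
P(G^+=H)\ge P(G=H)\Bigl(\frac{1-c/n}{c/n}\Bigr)^d\frac{|W(H)|}{(n_0+1)\binom{k-1}{d}} .
\end{equation}
For $H=G$ we have $n_0/n\to e^{-c}$ and $k/n\to\beta$ in probability. It therefore suffices to show that $|W(G)|/n\to w:=e^{-c}(c\beta)^d/d!$ in probability. Indeed, the factor multiplying $P(G=H)$ in \eqref{density} then tends to one in probability.

The graphs $G-\{1\}$ and $G-\{1,2\}$ are distributed as $G$ conditioned on the deleted vertices being isolated. These events have probability bounded away from zero, so the cores of both graphs have $(\beta+o(1))n$ vertices with high probability. Hence $P(1\in W)\to w$.

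Suppose that $1,2\in W$ are at distance greater than two. Then deleting both from $K(G)$ leaves minimum degree at least two, and the result is $K(G-\{1,2\})$. So all their neighbors lie in that core. Since vertices $1$ and $2$ are within distance two with probability $o(1)$, we get $P(1,2\in W)\le w^2+o(1)$. Chebyshev's inequality completes the proof.
\end{proof}

Next we describe the effect of the new vertex on $M$. With Section~\ref{padic} in mind, we work over the ring $\mathcal R=\Z/p^r\Z$ for a fixed $r\ge1$, taking $r=1$ when $p=2$. We assume that the event in Lemma~\ref{local}(i) holds.

Let $V$ be the vertex set of the core. Since $M$ is symmetric, there is a set $I\subset V$ such that the principal submatrix $M_I$ is invertible modulo $p$ and $J=V\setminus I$ has $X$ elements. Let $B$ be $M_I^{-1}$, extended by zeros. With respect to the form $M$, the module $\mathcal R^V$ is the orthogonal sum of $\mathcal R^I$ and the free module
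\[
\{x: (Mx)_u=0\text{ for all }u\in I\}.
\]
The latter reduces modulo $p$ to the null space of $M$. It contains the $Y$ cycle vectors spanning $\cL$, and we extend these to a basis by vectors $x_1,\dots,x_Q$. Thus $M$ is congruent to $M_I\oplus0_Y\oplus M_0$, where $M_0=(x_i^{\mathsf T}Mx_j)$ vanishes modulo $p$.

Let $\ba$ be the indicator of the neighbors of $z$. With high probability these neighbors avoid the supports of the $Y$ cycle vectors. Replacing $e_z$ by $e_z-B\ba$ then shows that the adjacency matrix of $K(G^+)$ is congruent to
\begin{equation}\label{border}
M_I\oplus0_Y\oplus\begin{pmatrix}M_0&\xi\\ \xi^{\mathsf T}&\zeta\end{pmatrix},
\qquad \xi_j=x_j\cdot\ba,\quad \zeta=-\ba^{\mathsf T}B\ba .
\end{equation}
For $p=2$ the form is alternating, so $\zeta=0$.

\begin{lemma}\label{equi}
Let $\Delta$ be the total variation distance between the law of $(\xi,\zeta)$ given $G$ and the uniform law on $\mathcal R^{Q+1}$. When $p=2$, use $\xi$ and $\mathcal R^Q$ instead. Then
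\[
\lim_{d\to\infty}\limsup_{n\to\infty}E\Delta=0 .
\]
\end{lemma}

\begin{proof}
By tightness we may restrict to the event $X\le k$ for a fixed $k$, and we may assume regular degrees. At a cost of $o(1)$ we may take $\ba=e_{t_1}+\dots+e_{t_d}$, with $t_1,\dots,t_d$ independent and uniform in $V$. The number of characters is bounded, so it suffices to bound
\[
\chi(s,s_1,\dots,s_Q)=E\Bigl[\exp\Bigl(\frac{2\pi i}{p^r}\Bigl(s\zeta+\sum_js_j\xi_j\Bigr)\Bigr)\Bigm|G\Bigr]
\]
for each nonzero $(s,s_1,\dots,s_Q)$, where $s=0$ if $p=2$.

A nontrivial character $\chi_0$ of $\mathcal R$ takes different values at elements that differ modulo $p$. So there is a constant $b<1$ with the following property: if $y\in\mathcal R^V$ is spread modulo $p$, then the average of $\chi_0(y_t)$ over $t\in V$ has modulus at most $b$.

Suppose first that $s=0$. Write $\sum_j s_jx_j=p^lx$, where $l<r$ and $x$ is a combination of the $x_j$ with at least one unit coefficient. Modulo $p$, the vector $x$ is a null vector outside $\cL$. It is spread by Lemma~\ref{spread}, and so $|\chi|\le b^d$.

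Now suppose that $s\ne0$, so that $p$ is odd. Apply the Cauchy--Schwarz inequality to the average over $t_2,\dots,t_d$, replacing $t_1$ by two independent copies $t,t'$. Put $y=B(e_t-e_{t'})$. The part of the resulting phase that depends on $t_2,\dots,t_d$ is $-2s(y_{t_2}+\dots+y_{t_d})$. Hence
\begin{equation}\label{decouple}
|\chi|^2\le b^{d-1}+P(y\text{ is not spread modulo }p\mid G).
\end{equation}
With high probability $t$ and $t'$ are distinct elements of $I$, and then $My$ agrees with $e_t-e_{t'}$ on $I$. By Lemma~\ref{spread}, it only remains to show that $y$ is unlikely to be sparse modulo $p$.

Suppose that it is sparse, with support $S$. All lonely vertices for $S$ lie in $J\cup\{t,t'\}$, and $t$ has a neighbor in $S$. By Lemma~\ref{lonely}, the component of $H(S)$ containing $t$ is $(k+2)$-thin. It has at most $\epsilon_0|V|$ edges. Fix $h_0$. One of three cases holds.
\begin{itemize}
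\item The component contains a cycle. By Lemma~\ref{thin}, a uniform vertex lies in such a subgraph with probability $O(1/n)$.
\item It has at least $h_0$ edges. By the same lemma, this has probability at most $C_k\sum_{h\ge h_0}(h+1)\rho^h$.
\item It is a tree with fewer than $h_0$ edges. Then it has a leaf other than $t$, and this leaf lies in $J\cup\{t'\}$. The maximum degree is $O(\log n)$, so $t$ is within distance $h_0$ of this set with probability $o(1)$.
\end{itemize}
Letting $n\to\infty$ and then $h_0\to\infty$, we see that the last term of \eqref{decouple} has expectation $o(1)$ on the event considered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y^+$ and $Q^+$ refer to $G^+$. With high probability the cycle vectors spanning $\cL$ remain sparse null vectors, so $Y^+\ge Y$. The variable $Y$ is tight, and by Lemma~\ref{invariance} the laws of $Y^+$ and $Y$ differ by $o(1)$. It follows that $Y^+=Y$ with high probability.

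Take $r=1$ in \eqref{border}, so that $M_0=0$. Then $Q^+=Q-1$ if $\xi\ne0$, and $Q^+=Q+1$ if $\xi=0$ and $\zeta=0$. Otherwise $Q^+=Q$. By Lemma~\ref{equi}, on $\{Q=k\}$ these two moves have conditional probabilities
\[
1-p^{-k}\qquad\text{and}\qquad a_pp^{-k-1},
\]
up to errors whose expectations vanish as $n\to\infty$ and then $d\to\infty$.

For fixed $y$ and $k\ge1$, Lemma~\ref{invariance} gives
\[
P(Y^+=y,\,Q^+\ge k)-P(Y=y,\,Q\ge k)\to0 .
\]
Up to the errors just described, the left side equals
\[
a_pp^{-k}P(Y=y,\,Q=k-1)-(1-p^{-k})P(Y=y,\,Q=k).
\]
This expression does not involve $d$, so it tends to zero. Multiplying it by $p^k$ gives \eqref{steineq} for $f(x)=\one(x=k)$. Since $X=Y+Q$, the theorem follows from Lemmas~\ref{stein} and~\ref{local}(iii).
\end{proof}

\section{Adjacency matrices over the integers}\label{padic}

In this section $p$ is odd. Let $\Gamma_n$ be the Sylow $p$-subgroup of the torsion subgroup of $\Z^n/A(G)\Z^n$, where $G=G(n,c/n)$. For a finite abelian $p$-group $\Gamma$, put
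\begin{equation}\label{wood}
P_p(\Gamma)=\frac{\#\{\text{perfect symmetric bilinear maps }\Gamma\times\Gamma\to\mathbb C^*\}}{|\Gamma|\,|\Aut\Gamma|}\prod_{i\ \mathrm{odd}}(1-p^{-i}).
\end{equation}
By \cite{CKLPW,Wo}, this is a probability distribution, and it is the limit law of the cokernel of a large Haar random symmetric matrix over $\Z_p$.

\begin{theorem}\label{sylow}
For $c>e$, odd $p$ and every finite abelian $p$-group $\Gamma$,
\[
\lim_{n\to\infty}P(\Gamma_n\cong\Gamma)=P_p(\Gamma).
\]
\end{theorem}

As before, we first characterize the limit law. Say that two symmetric matrices over $\mathcal R=\Z/p^r\Z$ have the same \emph{type} if they become congruent after an invertible symmetric block is added to each. The type determines the cokernel and the nullity modulo $p$. A type of nullity $k$ contains a $k\times k$ matrix, so there are finitely many such types.

Consider the operation of adding a uniform last row and column to a symmetric matrix, keeping it symmetric. This operation respects congruence. An invertible block can be split off afterward as in \eqref{border}, and the remaining new entries are still uniform. The operation therefore defines a Markov chain $\Pi$ on types.

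\begin{lemma}\label{types}
If a probability distribution on types is stationary for $\Pi$, then it is the limit, as $N\to\infty$, of the law of the type of a uniform symmetric $N\times N$ matrix over $\mathcal R$.
\end{lemma}

\begin{proof}
From any type of positive nullity, the nullity decreases with positive probability. So the type of the empty matrix can be reached from every state. It also has a positive holding probability. Thus $\Pi$ has a single closed class, which is aperiodic. If a stationary distribution exists, the chain started from the empty matrix converges to it. After $N$ steps this chain is at the type of a uniform symmetric $N\times N$ matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sylow}]
Leaf removal consists of integer row and column operations. So the cokernels of $A(G)$ and $M$ have the same torsion. With high probability the $Y$ cycle vectors of Lemma~\ref{local}(i) are integer null vectors with disjoint supports and entries $0,\pm1$. Then $M$ induces a symmetric form $\bar M$ on the free quotient of $\Z^V$ by their span, and the cokernel of $\bar M$ has the same torsion again.

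Choose $r$ with $p^{r-1}\Gamma=0$. Over $\mathcal R$, the form $\bar M$ has the type of $M_0$. These types form a tight sequence, since $Q$ is tight. With high probability $Y^+=Y$, so the type associated with $G^+$ is that of the last block in \eqref{border}. By Lemmas~\ref{invariance} and~\ref{equi}, every subsequential limit law of the type is stationary for $\Pi$.

Lemma~\ref{types} now shows that the cokernel of $\bar M$ over $\mathcal R$ has the same limit law as the cokernel of a uniform symmetric matrix over $\mathcal R$. By the choice of $r$, a matrix has cokernel $\Gamma$ over $\mathcal R$ exactly when it has cokernel $\Gamma$ over $\Z_p$. So the cokernel of $\bar M$ over $\Z_p$ is $\Gamma$ with limiting probability $P_p(\Gamma)$. These limits sum to one. Hence that cokernel is finite with high probability, in which case it equals $\Gamma_n$.
\end{proof}

\begin{remark}
The proof shows that the real defect equals $Y$ with high probability, in agreement with \cite{GKSS}. For odd $p$ and $c>e$, we therefore have
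\[
\rank_{\mathbb R}A(G)-\rank_{\F_p}A(G)\ \Rightarrow\ \cQ_p ,
\]
a limit that does not depend on $c$.
\end{remark}

\section{Biadjacency matrices over finite fields}\label{biadj}

Let $G=G(n,n,c/n)$, and let $B(G)$ be its $n\times n$ biadjacency matrix. For $s=1,2$, let $i_s$ be the number of isolated vertices that leaf removal leaves on side $s$. Let $n_s$ be the number of core vertices on side $s$, and let $X_{[s]}$ be the dimension of the space of null vectors of the core supported there. Then
\[
n-\rank_{\F_p}B(G)=i_1+X_{[1]}=i_2+X_{[2]},\qquad X_{[1]}-X_{[2]}=n_1-n_2 .
\]
The defect in the bipartite Karp--Sipser bound is thus
\begin{equation}\label{bipdefect}
n-\rank_{\F_p}B(G)-\max(i_1,i_2)=\min(X_{[1]},X_{[2]})=\frac{X-D}{2}.
\end{equation}

\begin{theorem}\label{bip}
For $c>e$ and every prime $p$, the defect \eqref{bipdefect} converges in distribution to a Poisson variable with mean $\gamma_p$.
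\end{theorem}

\begin{proof}
The defect is tight by Theorem~\ref{tightness}. Form $G^+$ with $d=2$. This lowers $n_1-n_2$ by one, so Lemma~\ref{invariance} gives
\[
P(n_1-n_2=j)-P(n_1-n_2=j+1)\to0\qquad\text{for every fixed }j.
\]
Since the probabilities $P(n_1-n_2=j)$ sum to one, each of them tends to zero. In particular $n_1\ne n_2$ with high probability.

Put $Q_{[1]}=X_{[1]}-Y_{[1]}$. The new vertex imposes one more linear equation on the null vectors on the first side. With high probability it is satisfied by all of $\cL$, by Lemma~\ref{local}(i). So with high probability $Q_{[1]}$ does not increase. If $Q_{[1]}\ge1$, then by Lemma~\ref{spread} there is a spread null vector on the first side. It violates the new equation with conditional probability at least $\alpha-o(1)$, and $Q_{[1]}$ then decreases.

Apply Lemma~\ref{invariance} to the event $\{n_1<n_2,\ Q_{[1]}\ge k\}$. We obtain
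\[
\alpha P(n_1<n_2,\ Q_{[1]}=k)\le P(n_1=n_2)+o(1)=o(1)\qquad\text{for every }k\ge1 .
\]
On $\{n_1<n_2\}$ the defect equals $X_{[1]}\ge Q_{[1]}$. By tightness, it equals $Y_{[1]}$ on this event, except with probability $o(1)$. By symmetry it equals $Y_{[2]}$ on $\{n_2<n_1\}$, with the same exception. The theorem follows from Lemma~\ref{local}(iii), applied conditionally on the numbers of vertices and edges of the core.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{thin}]
Given the degrees, $K$ is obtained from a uniform pairing of edge ends. Any $h$ specified disjoint pairs are all present with probability at most $(L-2h)^{-h}$, and $L\ge n$.

Let $H$ be $k$-thin, with $h$ edges and cycle rank $j$. It has $v=h+1-j$ vertices. Choose a rooted spanning tree of $H$, and list the vertices in depth first order, using a fixed order on the edge ends at each vertex. Call a vertex \emph{ordinary} if it is not the root, is unmarked, and has $H$-degree two with both its edges in the tree. Call the other vertices \emph{special}.

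Every leaf of the tree is marked or meets one of the $j$ edges outside the tree. So the tree has at most $k+2j$ leaves, and at most as many branch vertices. The number $s$ of special vertices therefore satisfies
\[
s\le1+2k+4j .
\]
The ordinary vertices form at most $s$ runs of consecutive entries in the list. Each run is a path of $H$, so one of its two parity classes consists of vertices of degree two in $K$.

The following data determine $H$:
\begin{itemize}
\item the positions of the special vertices in the list;
\item the root, and for each later vertex the edge end through which it is entered;
\item for each ordinary vertex, the edge end through which it is left;
\item for each special vertex, a labeling of its other edge ends as leading to a child, belonging to a nontree edge of $H$, or unused;
\item a pairing of the $2j$ ends of the nontree edges.
\end{itemize}
For regular degrees, a special vertex can be chosen and labeled in at most $\sum_u3^{\deg u}\deg u\le CL$ ways. By \eqref{regular}, a run of length $l$ can be chosen in at most $C\theta^{l/2}L^l$ ways. The final pairing can be chosen in at most $(2j)^j\le(2h)^j$ ways. For $h\le\epsilon_0n$, the expected number of subgraphs with given $h$, $j$ and $s$ is thus at most
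\[
\binom vs\,C^s\,n\,\theta^{(v-s)/2}\Bigl(\frac{2h}{n}\Bigr)^j(1-2\epsilon_0)^{-h}.
\]

Choose $\delta>0$ with $\theta^{1/2}(1+\delta)<1$, and use $\binom vs\le\delta^{-s}(1+\delta)^{h+1}$. Summing over $s\le1+2k+4j$ gives the bound
\[
C_k\,n\,\rho_1^h\Bigl(\frac{C_1h}{n}\Bigr)^j,\qquad \rho_1=\frac{\theta^{1/2}(1+\delta)}{1-2\epsilon_0},
\]
where $C_1$ depends on neither $k$ nor $\epsilon_0$. Take $\epsilon_0$ so small that $\rho_1<1$ and $C_1\epsilon_0\le1/2$. The sum over $j\ge r$ is then at most $C_kh^2n^{1-r}\rho_1^h$. This proves the first claim for any $\rho\in(\rho_1,1)$.

For two vertex disjoint $0$-thin cycles, the numbers of descriptions multiply, and the same probability bound applies to their $h$ edges together. Summing over the two lengths gives at most $Ch^3\rho_1^h$, which proves the second claim.
\end{proof}

\end{document}
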